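# A short proof that tug-of-war with noise converges in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewicka, Manfredi and Ricciotti showed that, on game-regular domains of the Heisenberg group, the values of a tug-of-war game with noise converge uniformly to the solution of the Dirichlet problem for the horizontal $p$-Laplacian. They also showed that the exterior corkscrew condition implies game-regularity. We give a short proof of both results. Boundary regularity follows from one explicit test function, with no error estimate, annulus game or iteration over scales. No equicontinuity estimate is needed. For $p\ge2$ we also prove the uniqueness of the limit, which was previously quoted.

## 1. Introduction

### Previous proofs

Peres and Sheffield [PS] proved that Euclidean tug-of-war with noise converges to $p$-harmonic functions. Lewicka, Manfredi and Ricciotti [LMR] carried this over to the Heisenberg group $\mathbb H$. They treat a game for $p>2$ and a horizontal random walk for $p=2$. They also describe a second game, modelled on [L] and valid for $1<p<\infty$, whose analysis they leave to the reader. Uniqueness of the limit is quoted from the work of Bieske [B1, B2].

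In $\mathbb R^n$, del Teso, Manfredi and Parviainen [dTMP] gave an analytic proof by the Barles–Souganidis method; see [dTRR] for a recent general framework. They treat $C^2$ domains first and then reach Lipschitz domains through ring domains.

In $\mathbb H$, Domokos, Manfredi, Ricciotti and Stroffolini [DMRS] point out that characteristic points obstruct that method. Their analytic proof, for natural $p$-means with $p\ge2$ on corkscrew domains, uses an expansion with error $O(\varepsilon^3)$, a perturbation lemma, convergence on rings, and a Wiener-type iteration.

### What is new

The contribution is the proof, which rests on two observations.

1. The upper limit of the values is a subsolution wherever it exceeds the data, even at boundary points (Lemma 2).
2. There is an explicit barrier, defined on a thin bowl, whose horizontal critical points all lie inside the exterior ball (Lemma 3). So these points never have to be examined.

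| Step | In [LMR] | Here |
|---|---|---|
| Corkscrew points are regular | Error estimate for smooth solutions, annulus estimate, concatenation of strategies (§§8, 12, 14) | One test function (§5) |
| A limit exists | Transfer of equicontinuity from the boundary, Arzelà–Ascoli (§§7, 13) | Upper and lower limits (§§4, 6) |
| The limit is unique | Quoted | Proved for $p\ge2$ (§6) |

The argument covers all three processes. It needs no connectedness, and it needs corkscrew balls only along a sequence of radii. It also avoids two steps of [LMR] that fail on the vertical axis (see the end of §5).

For $p\ge2$, the whole range in which [LMR] prove convergence, we use only textbook results: martingale convergence, Alexandrov's theorem, and Hörmander's theorem for the smoothness of the limit when $p=2$. For the second game with $1<p<2$, we quote Bieske's comparison principle in place of Lemma 4 and prove everything else. The auxiliary rate of convergence in [LMR, Theorem 12.1] is neither used nor reproved.

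Several tools are borrowed. Upper and lower limits come from Barles–Perthame [BP] and Barles–Souganidis [BS]. Exponential barriers go back to Hopf, and to Bony [Bo] in the subelliptic case. Lemma 4 adapts the Euclidean argument of Julin and Juutinen [JJ], with a sup-convolution over left translations as in Wang [W].

## 2. Setting and statement

### The equation

Write points of $\mathbb H=\mathbb R^3$ as $x=(x',x_3)$ with $x'\in\mathbb R^2$. The product, dilations and Korányi gauge are
$$xy=\big(x'+y',\ x_3+y_3+\tfrac12(x_1y_2-x_2y_1)\big),\qquad \delta_rx=(rx',r^2x_3),\qquad |x|_K=(|x'|^4+16x_3^2)^{1/4}.$$
Open balls for the metric $d(x,y)=|x^{-1}y|_K$ are written $B_r(x)$, and $B=B_1(0)$. The Euclidean norm is $|\cdot|$ and the supremum norm is $\|\cdot\|$.

Let $X=\partial_1-\frac{x_2}2\partial_3$ and $Y=\partial_2+\frac{x_1}2\partial_3$. Let $\nabla_H=(X,Y)$, let $\nabla_H^2$ be the symmetrized horizontal Hessian, and let $\Delta_H$ be its trace. Thus $\nabla_H\phi(x)$ and $\nabla_H^2\phi(x)$ are the gradient and Hessian at $0$ of $v\mapsto\phi(x\,(v,0))$. Left translations are affine, so for $\phi\in C^2$ Taylor's formula gives, locally uniformly in $(x,w)$,
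$$\phi(x\,\delta_\varepsilon w)=\phi(x)+\varepsilon\,\nabla_H\phi(x)\cdot w'+\varepsilon^2\Big(\partial_3\phi(x)\,w_3+\tfrac12\nabla_H^2\phi(x)w'\cdot w'\Big)+o(\varepsilon^2).\tag{1}$$

Where $\nabla_H\phi\ne0$, the normalized $p$-Laplacian is
$$L\phi=\Delta_H\phi+(p-2)\,\nabla_H^2\phi\,\nu\cdot\nu,\qquad \nu=\nabla_H\phi/|\nabla_H\phi|.$$

An upper semicontinuous function $u$ is a *subsolution at $q$* if $L\phi(q)\ge0$ whenever $\phi$ is $C^2$ near $q$, $\nabla_H\phi(q)\neq0$, and $u-\phi$ has a local maximum at $q$. This notion is invariant under left translations and dilations. It is unchanged if the maximum is required to be strict (add $|x-q|^4$ to $\phi$) or, for bounded $u$, global (use a cutoff).

Throughout, $D\subset\mathbb H$ is bounded and open, and $F:\mathbb H\to\mathbb R$ is bounded and continuous. A *viscosity solution* is a function $u\in C(\overline D)$, equal to $F$ on $\partial D$, such that $u$ and $-u$ are subsolutions at every point of $D$. This is [LMR, Definition 15.1].

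### The games

Let $U$ be uniformly distributed on $B$. To each $y\in\overline B$ we associate a random step $W_y$.

**Game A** ($p\ge2$). Let $\gamma=\sqrt{(p-2)/\pi}$. Set $W_y=U$ with probability $\frac13$, and $W_y=(\delta_\gamma y)\,U$ with probability $\frac23$.

**Game B** ($1<p<\infty$). Fix $a,s>0$ with $a^2+\frac{3\pi}{2s^2}=p-1$ and $s\min(a,1)>1$. Set
$$W_y=y\,\delta_s(M_yU',U_3),\qquad M_y=I+(a-1)\,y'\otimes y'.$$

Fix $\varepsilon\in(0,1)$ and put $d_\varepsilon(x)=\min\{1,\ d(x,\mathbb H\setminus D)/\varepsilon\}$. A token starts at $Q_0=q$. At each time $n\ge0$, two things happen independently:

- A stop signal occurs with probability $1-d_\varepsilon(Q_n)$.
- A fair coin selects one of two players. That player's strategy, a Borel function of the history, prescribes $y\in B$. The token moves to $Q_{n+1}=Q_n\,\delta_\varepsilon W_y$, with fresh noise.

Let $\tau$ be the time of the first signal. The lower and upper values are
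$$u_I(q)=\sup_{\sigma_I}\inf_{\sigma_{II}}\mathbb E F(Q_\tau),\qquad u_{II}(q)=\inf_{\sigma_{II}}\sup_{\sigma_I}\mathbb E F(Q_\tau).$$

These are the games of [LMR, §10 and Remark 10.2], with our $\tau$ equal to their $\tau-1$. In Game A each player's shift is used with probability $\frac13$, as it is there. Our proofs depend only on the law of a round given the past.

Put $E_yu(x)=\mathbb E\,u(x\,\delta_\varepsilon W_y)$. The dynamic programming principle is
$$u=Tu:=d_\varepsilon\,S_\varepsilon u+(1-d_\varepsilon)F,\qquad S_\varepsilon u=\tfrac12\Big(\sup_{y\in B}E_yu+\inf_{y\in B}E_yu\Big).\tag{2}$$

### The walk

Here $p=2$. Let $V_1,V_2,\dots$ be independent and uniform on the open unit disc, and set
$$Q_0=q,\qquad Q_{n+1}=Q_n\,\big(\varepsilon d_\varepsilon(Q_n)V_{n+1},\,0\big).$$
This is a bounded martingale in $\mathbb R^3$, so it converges almost surely to some $Q_\infty$. Since $|V_n|>\frac12$ infinitely often, $d_\varepsilon(Q_\infty)=0$. Thus a walk started in $D$ converges to a point of $\partial D$, and a walk started outside $D$ stays put. We set $\tau=\infty$ and $u_\varepsilon(q)=\mathbb EF(Q_\infty)$.

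### The theorem

A point $q_0\in\partial D$ is *regular* if for all $\eta,\rho>0$ the following holds whenever $\varepsilon$ and $d(q,q_0)$ are small enough: Player I has a strategy that guarantees
$$\mathbb P\big(Q_\tau\in B_\rho(q_0)\big)\ge1-\eta.$$
For the walk, omit the strategies. These are the notions of game-regularity and walk-regularity in [LMR].

The point $q_0$ is a *corkscrew point* if there are $\mu>0$ and $r_j\to0$ such that each $B_{r_j}(q_0)\setminus D$ contains a ball of radius $\mu r_j$.

**Theorem.**

**(a)** *In both games $u_I=u_{II}$. The common value $u_\varepsilon$ is bounded and continuous, and it is the only locally integrable solution of* (2).

*Moreover, for both games and for the walk:*

**(b)** *A point $q_0\in\partial D$ is regular if and only if, for every $F$, $u_\varepsilon(q)\to F(q_0)$ as $(\varepsilon,q)\to(0,q_0)$.*

**(c)** *Every corkscrew point is regular.*

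**(d)** *If every point of $\partial D$ is regular, then there is exactly one viscosity solution $u$, and $u_\varepsilon\to u$ uniformly on $\overline D$ as $\varepsilon\to0$. If $p=2$, then $u\in C^\infty(D)$ and $\Delta_Hu=0$.*

## 3. The value of the game

We use three properties of the steps. There are constants $m\ge0$ and $c,\theta>0$ such that
$$\mathbb E\,W_y'=m\,y'\quad\text{for all }y\in\overline B,\tag{3}$$
$$\mathbb E\,(W_y)_3=0,\quad \mathbb E\,W_y'\otimes W_y'=c\,\big(I+(p-2)\nu\otimes\nu\big)\quad\text{if }y=(\nu,0),\ |\nu|=1,\tag{4}$$
$$\mathbb P\big((W_y)_1\ge\theta\big)\ge\theta\quad\text{for all }y\in\overline B.\tag{5}$$

To check them, note that $\mathbb EU=0$ and $\mathbb E\,U'\otimes U'=\kappa I$ with $\kappa=\frac2{3\pi}$. Indeed, $B$ has volume $\pi^2/8$ and $\int_B|x'|^2=\pi/6$.

In Game A we have $m=\frac23\gamma$. The matrix in (4) is $\kappa I+\frac23\gamma^2\nu\otimes\nu$, so $c=\kappa$. Property (5) holds because $W_y=U$ with probability at least $\frac13$.

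In Game B we have $m=1$. The matrix is $\nu\otimes\nu+\kappa s^2\big(I+(a^2-1)\nu\otimes\nu\big)$, so $c=\kappa s^2$. Property (5) holds because $(W_y)_1$ has the law of $y_1+s|M_ye_1|U_1$, where $y_1\ge-1$ and $s|M_ye_1|\ge s\min(a,1)>1$.

**Proof of (a).** The operator $E_y$ takes means over affine images of $B$ that vary continuously with $(x,y)$. Hence $E_yu(x)$ is continuous on $\mathbb H\times\overline B$ for every locally integrable $u$. So every solution of (2) is continuous, and it is bounded because it equals $F$ outside $D$. Also $T$ maps the space $C_b$ of bounded continuous functions to itself, and it does not increase distances.

Choose $N$ so that $N\theta\varepsilon$ exceeds the width of $D$ in the first coordinate. By (5), whatever the past and the strategies, the next $N$ steps increase this coordinate by at least $N\theta\varepsilon$ with probability at least $\theta^N$. In that case the token visits $\mathbb H\setminus D$, where the signal is certain. Therefore $\mathbb P(\tau>kN)\le(1-\theta^N)^k$. In particular $\beta_n:=\sup\mathbb P(\tau\ge n)\to0$, where the supremum is over all starting points and strategies.

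Fix $g\in C_b$, $n\ge1$ and $\eta>0$. For $0\le k\le n$, put
$$Z_k=F(Q_\tau)\mathbf 1_{\{\tau<k\}}+(T^{n-k}g)(Q_k)\mathbf 1_{\{\tau\ge k\}}.$$
At time $k<n$, let Player II choose the first $y$ in a fixed dense sequence of $B$ for which $E_y(T^{n-k-1}g)(Q_k)$ is within $\eta$ of its infimum. This is a Borel rule. From time $n$ on, let Player II choose $y=0$.

By the definition of $T$, we have $\mathbb EZ_{k+1}\le\mathbb EZ_k+\eta$ against every strategy of Player I. Since $Z_0=T^ng(q)$, and $Z_n=F(Q_\tau)$ on $\{\tau<n\}$, letting $\eta\to0$ gives
$$u_{II}\le T^ng+(\|F\|+\|g\|)\beta_n.$$
Symmetrically, $u_I\ge T^ng-(\|F\|+\|g\|)\beta_n$. As $u_I\le u_{II}$, the two values agree, and $T^ng$ converges to them uniformly for every $g\in C_b$. The common value is therefore the unique fixed point of $T$ in $C_b$. ∎

For all three processes, $|u_\varepsilon|\le\|F\|$ and $u_\varepsilon=F$ outside $D$. Replacing $F$ by $\alpha F+\beta$, with $\alpha,\beta\in\mathbb R$, replaces $u_\varepsilon$ by $\alpha u_\varepsilon+\beta$. For the games this follows from uniqueness in (2).

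**Proof of (b).** If $q_0$ is regular, then $u_\varepsilon(q)\ge\inf_{B_\rho(q_0)}F-2\eta\|F\|$ for $(\varepsilon,q)$ near $(0,q_0)$. Hence $\liminf u_\varepsilon(q)\ge F(q_0)$. Applying this to $-F$ gives the limit.

Conversely, take $F=-\min\{1,d(\cdot,q_0)/\rho\}$. For $(\varepsilon,q)$ near $(0,q_0)$ we have $u_\varepsilon(q)>-\eta$. So Player I can guarantee $\mathbb P(Q_\tau\notin B_\rho(q_0))\le-\mathbb EF(Q_\tau)<\eta$. ∎

## 4. The upper limit is a subsolution

**Lemma 1.** *Let $\phi$ be $C^2$ near $q$, with $\nabla_H\phi(q)\neq0$. In either game, if $q_j\to q$ and $\varepsilon_j\to0$, then*
$$\varepsilon_j^{-2}\,(S_{\varepsilon_j}\phi-\phi)(q_j)\to\tfrac c2L\phi(q).$$

*Proof.* Put $\xi_j=\nabla_H\phi(q_j)$, $\nu_j=\xi_j/|\xi_j|$ and $\nu=\lim\nu_j$. By (1) and (3), uniformly in $y\in\overline B$,
$$E_y\phi(q_j)-\phi(q_j)=\varepsilon_jm\,\xi_j\cdot y'+\varepsilon_j^2G(y)+o(\varepsilon_j^2),\tag{6}$$
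where
$$G(y)=\mathbb E\Big[\partial_3\phi(q)(W_y)_3+\tfrac12\nabla_H^2\phi(q)W_y'\cdot W_y'\Big].$$
The function $G$ is continuous, and $G(\pm\nu,0)=\frac c2L\phi(q)$ by (4). If $m=0$ (Game A with $p=2$), then $G$ is constant and we are done.

Let $m>0$, and let $y_j$ maximize $m\,\xi_j\cdot y'+\varepsilon_jG(y)$ over $\overline B$. Comparing with $y=(\nu_j,0)$ gives
$$0\le m\,(|\xi_j|-\xi_j\cdot y_j')\le\varepsilon_j\big(G(y_j)-G(\nu_j,0)\big).$$
Hence $y_j'\to\nu$, and then $y_j\to(\nu,0)$ because $y_j\in\overline B$. So the right side is $o(\varepsilon_j)$, and the supremum of (6) over $y$ is
$$\varepsilon_jm|\xi_j|+\varepsilon_j^2G(\nu,0)+o(\varepsilon_j^2).$$
Likewise the infimum is $-\varepsilon_jm|\xi_j|+\varepsilon_j^2G(-\nu,0)+o(\varepsilon_j^2)$. Average the two. ∎

Define on all of $\mathbb H$
$$\overline u(q)=\limsup_{(\varepsilon,x)\to(0,q)}u_\varepsilon(x),\qquad \underline u(q)=\liminf_{(\varepsilon,x)\to(0,q)}u_\varepsilon(x).$$
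The function $\overline u$ is bounded and upper semicontinuous, and it equals $F$ outside $\overline D$. The function $-\underline u$ is the upper limit for the data $-F$.

**Lemma 2.** *If $q\in D$, or if $\overline u(q)>F(q)$, then $\overline u$ is a subsolution at $q$.*

*Proof.* Let $\phi$ be $C^2$ with $\nabla_H\phi(q)\ne0$ and $\phi(q)=\overline u(q)$. Suppose that $\phi>\overline u$ on $K\setminus\{q\}$, where $K=\overline B_{2\rho}(q)$.

*The games.* Choose $\varepsilon_j\to0$ and $x_j\to q$ with $u_{\varepsilon_j}(x_j)\to\overline u(q)$. Let $q_j$ maximize $u_{\varepsilon_j}-\phi$ on $K$. The maximum is at least $(u_{\varepsilon_j}-\phi)(x_j)$, which tends to $0$. So $\overline u\ge\phi$ at every cluster point of $(q_j)$. It follows that $q_j\to q$ and $u_{\varepsilon_j}(q_j)\to\overline u(q)$.

By hypothesis, for large $j$ either $d_{\varepsilon_j}(q_j)=1$ or $u_{\varepsilon_j}(q_j)>F(q_j)$. In both cases (2) gives $u_{\varepsilon_j}\le S_{\varepsilon_j}u_{\varepsilon_j}$ at $q_j$. The operator $S_{\varepsilon_j}$ is monotone, commutes with adding constants, and for large $j$ samples only points of $K$. Hence
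$$0\le(S_{\varepsilon_j}u_{\varepsilon_j}-u_{\varepsilon_j})(q_j)\le(S_{\varepsilon_j}\phi-\phi)(q_j).$$
Lemma 1 gives $L\phi(q)\ge0$.

*The walk.* Suppose $\Delta_H\phi(q)<0$. Shrink $\rho$ so that $\Delta_H\phi<0$ on $K$, and so that either $K\subset D$ or $F<\phi$ on $K$. By compactness there is $\eta>0$ such that, for small $\varepsilon$,
$$u_\varepsilon\le\phi-\eta\ \text{ on }K\setminus B_\rho(q),\qquad F\le\phi-\eta\ \text{ on }K\setminus D.$$
Start the walk in $B_\rho(q)$, with $\varepsilon<\rho$ small. By (1), $\phi(Q_n)$ is a supermartingale until the walk leaves $B_\rho(q)$. By the Markov property, $u_\varepsilon(Q_n)=\mathbb E[F(Q_\infty)\mid V_1,\dots,V_n]$, which is a martingale converging to $F(Q_\infty)$.

So $(u_\varepsilon-\phi)(Q_n)$, stopped on leaving $B_\rho(q)$, is a bounded submartingale. Its limit is at most $-\eta$, since the walk either exits into $K\setminus B_\rho(q)$ or converges to a point of $K\setminus D$. Thus $u_\varepsilon\le\phi-\eta$ on $B_\rho(q)$ for all small $\varepsilon$. This contradicts $\overline u(q)=\phi(q)$. ∎

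## 5. Corkscrew points are regular

**Lemma 3.** *Let $O\subset\mathbb H$ be open and nonempty. There is a smooth $\phi\ge0$ on $\mathbb H$ such that $\phi(0)<1$, the set $K=\{\phi\le1\}$ is compact, and*
$$\nabla_H\phi\ne0\quad\text{and}\quad L\phi<0\qquad\text{on }K\setminus O.$$

*Proof.* The set $O$ contains a point off the vertical axis $\{x'=0\}$. Move that point to the origin by a left translation. Now $0\in O$, and the requirement $\phi(0)<1$ becomes $\phi(b)<1$ for a given point $b$ with $b'\ne0$. Put
$$\psi(x)=|x'|^2+N\big(x_3-k|x'|^2\big)^2,\qquad k=\frac{b_3}{|b'|^2},\qquad K=\{\psi\le2|b'|^2\}.$$
Then $K$ is compact and $\psi(b)=|b'|^2$. For large $N$, the set $K$ is a thin bowl around the paraboloid through $0$ and $b$. It meets the axis where $Nx_3^2\le2|b'|^2$. Fix $N$ so large that this segment lies in $O$.

With $t=2N(x_3-k|x'|^2)$, we have
$$\nabla_H\psi=2(1-kt)\,(x_1,x_2)+\tfrac t2\,(-x_2,x_1).$$
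The two vectors are orthogonal, and their coefficients never vanish together. So $\nabla_H\psi\ne0$ off the axis, and in particular on the compact set $K\setminus O$. On that set, for $\Lambda$ large enough,
$$L\big(1-e^{-\Lambda\psi}\big)=\Lambda e^{-\Lambda\psi}\big(L\psi-\Lambda(p-1)|\nabla_H\psi|^2\big)<0.$$
Take $\phi=(1-e^{-\Lambda\psi})/(1-e^{-2\Lambda|b'|^2})$. ∎

**Proof of (c).** Let $q_0$ be a corkscrew point, and put $\Phi_j(x)=q_0\,\delta_{r_j}x$. Each set $B\setminus\Phi_j^{-1}(D)$ contains a ball of radius $\mu$. Pass to a subsequence along which the centres converge, and let $O$ be the ball of radius $\mu/2$ about their limit. For large $j$ the open set $\Phi_j(O)$ misses $D$, so $\overline u=F$ on it. Take $\phi$ and $K$ from Lemma 3.

Suppose that $\overline u(q_0)>F(q_0)$. After an affine change of $F$, we may assume $F(q_0)=0$ and $\overline u(q_0)=1$. Let $x_j$ maximize $\overline u\circ\Phi_j-\phi$ on $K$, and put $q_j=\Phi_j(x_j)$. Then $q_j\to q_0$. Comparing with $x=0$ gives
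$$\overline u(q_j)\ge\phi(x_j)+1-\phi(0).$$
This has two consequences for large $j$.

- Upper semicontinuity gives $\limsup\overline u(q_j)\le1$, so $\limsup\phi(x_j)\le\phi(0)<1$. Hence $x_j$ is an interior point of $K$, and the maximum is a local maximum.
- We have $\overline u(q_j)\ge1-\phi(0)>F(q_j)$. Hence $x_j\notin O$, and $\overline u$ is a subsolution at $q_j$ by Lemma 2.

So $\nabla_H\phi(x_j)\neq0$ and $L\phi(x_j)\ge0$ at a point $x_j\in K\setminus O$. This contradicts Lemma 3.

Therefore $\overline u(q_0)\le F(q_0)$. The same argument for $-F$ gives $\underline u(q_0)\ge F(q_0)$. By (b), $q_0$ is regular. ∎

**Remark.** Radial barriers run into a real difficulty on the axis. The proof of [LMR, Theorem 14.2] uses that the radial $p$-harmonic function has nonvanishing horizontal gradient on $\mathbb H\setminus\{0\}$. However, $\big|\nabla_H|x|_K\big|=|x'|/|x|_K$ vanishes on the axis.

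Similarly, the proof of [LMR, Theorem 8.3] uses that $|x|_K^{-2}$ equals its mean over horizontal discs. For a disc centred on the axis, this function has a strict maximum at the centre. The proof above uses neither assertion.

## 6. Comparison and convergence

We use Alexandrov's theorem in the following form [V, Theorem 14.25]. Suppose $w+C|x|^2$ is convex on $\mathbb R^3$. Then for almost every $q$ there is a polynomial $P_q$ of degree at most two with
$$w(x)-P_q(x)=o(|x-q|^2),\qquad \nabla w(x)-\nabla P_q(x)=o(|x-q|)\qquad\text{as }x\to q.\tag{7}$$
In the second relation, $x$ runs through the points where $w$ is differentiable.

Let $A(\xi)=|\xi|^{p-2}\xi$. This map is odd and strictly monotone. For $p\ge2$ it is $C^1$, and $DA$ is symmetric and positive semidefinite. So for $\phi\in C^2$,
$$\Delta_p\phi:=\operatorname{div}_HA(\nabla_H\phi)=\operatorname{tr}\big(DA(\nabla_H\phi)\,\nabla_H^2\phi\big),\tag{8}$$
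where $\operatorname{div}_H(f,g)=Xf+Yg$. This equals $|\nabla_H\phi|^{p-2}L\phi$ wherever $\nabla_H\phi\ne0$.

**Lemma 4.** *Let $p\ge2$. Let $u_1,u_2$ be bounded and upper semicontinuous on $\overline D$, and subsolutions at every point of $D$. If $u_1+u_2\le0$ on $\partial D$, then $u_1+u_2\le0$ in $D$.*

*Proof.* **Step 1: regularization.** For $u\in\{u_1,u_2\}$ and $\lambda>0$, put
$$u^\lambda(x)=\max_{z\in\overline D}\big(u(z)-\lambda|zx^{-1}|^2\big).$$
The maps $x\mapsto zx^{-1}$ are affine, with coefficients bounded for $z\in\overline D$. So $u^\lambda+C_\lambda|x|^2$ is convex for some $C_\lambda$, and $u^\lambda$ is locally Lipschitz.

For $x\in\overline D$ we have $u^\lambda(x)\ge u(x)$, so every maximizer satisfies $|zx^{-1}|^2\le2\|u\|/\lambda$. By upper semicontinuity, $u^\lambda$ decreases to $u$ on $\overline D$ as $\lambda\to\infty$.

Fix an open set $\Omega\Subset D$. Take $\lambda$ so large that all maximizers for $x\in\Omega$ lie in $D$, and write $w=u^\lambda$.

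**Step 2: $\Delta_pP_q(q)\ge0$ for almost every $q\in\Omega$.** Let (7) hold at $q$, and write a maximizer for $q$ as $z=hq$. For $\eta>0$ and $x$ near $q$,
$$u(hx)-\lambda|h|^2\le w(x)\le P_q(x)+\eta|x-q|^2,$$
with equality at $x=q$. The function $x\mapsto u(hx)$ is a subsolution at $q$. So if $\nabla_HP_q(q)\ne0$, letting $\eta\to0$ gives $\Delta_pP_q(q)\ge0$.

Now suppose $\nabla_HP_q(q)=0$. If $p>2$, then $\Delta_pP_q(q)=0$ because $DA(0)=0$. If $p=2$, we may assume that $q$ is a density point of $\{\nabla_Hw=0\}$. By (7), $\nabla_HP_q(x)=o(|x-q|)$ along that set. So the differential of $\nabla_HP_q$ vanishes at $q$, and again $\Delta_pP_q(q)=0$.

**Step 3: the weak inequality.** We claim that
$$\int A(\nabla_Hw)\cdot\nabla_H\zeta\le0\quad\text{for all Lipschitz }\zeta\ge0\text{ with compact support in }\Omega.\tag{9}$$

Let $w_j$ be the Euclidean mollification of $w$ at scale $1/j$. On $\Omega$ the gradients of $w_j$ are bounded, and their Hessians are bounded below, uniformly in $j$. The same then holds for $\nabla_Hw_j$ and $\nabla_H^2w_j$. By (8), $\Delta_pw_j$ is bounded below on $\Omega$, uniformly in $j$.

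Let (7) hold at $q$. Differentiating the kernel shows that the $k$-th derivatives of the mollification of $w-P_q$ are $o(j^{k-2})$ at $q$. Hence, for almost every $q$,
$$\nabla_Hw_j(q)\to\nabla_Hw(q),\qquad \Delta_pw_j(q)\to\Delta_pP_q(q).$$
The fields $X$ and $Y$ are divergence free. Dominated convergence, integration by parts, Fatou's lemma and Step 2 now give
$$-\int A(\nabla_Hw)\cdot\nabla_H\zeta=\lim_j\int\zeta\,\Delta_pw_j\ge\int\zeta\,\lim_j\Delta_pw_j\ge0.$$

**Step 4: conclusion.** Fix $\eta>0$. The compact sets $\{x\in\overline D:u_1^\lambda+u_2^\lambda\ge\eta\}$ decrease with $\lambda$, and their intersection misses $\partial D$. So for large $\lambda$ they lie in one fixed open set $\Omega\Subset D$.

For large $\lambda$ we may therefore use $\zeta=(u_1^\lambda+u_2^\lambda-\eta)^+\mathbf 1_D$ in (9), for both functions. With $\xi_i=\nabla_Hu_i^\lambda$, the sum of the two inequalities is
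$$\int_{\{\zeta>0\}}\big(A(\xi_1)-A(-\xi_2)\big)\cdot(\xi_1+\xi_2)\le0.$$
Strict monotonicity gives $\nabla_H\zeta=0$ almost everywhere. Then $\int\zeta=-\int x_1X\zeta=0$, so $\zeta=0$. Thus $u_1+u_2\le u_1^\lambda+u_2^\lambda\le\eta$ in $D$, and $\eta$ was arbitrary. ∎

For Game B with $1<p<2$, and only there, we use Bieske's comparison principle [B1, B2] instead:

> For $1<p<\infty$, on a bounded domain of $\mathbb H$, a viscosity subsolution of the $p$-Laplace equation that lies below a viscosity supersolution on the boundary lies below it in the domain.

Here subsolutions are upper semicontinuous and supersolutions are lower semicontinuous. Applied to $u_1$ and $-u_2$ on each component of $D$, this gives the conclusion of Lemma 4.

**Proof of (d).** By (b), $\overline u=\underline u=F$ on $\partial D$. By Lemma 2, $\overline u$ and $-\underline u$ are subsolutions in $D$. Comparison gives $\overline u\le\underline u$ on $\overline D$, and the reverse inequality holds by definition.

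So $u:=\overline u=\underline u$ is continuous on $\overline D$ and is a viscosity solution. Moreover $u_{\varepsilon_j}(q_j)\to u(q)$ whenever $\varepsilon_j\to0$ and $q_j\to q\in\overline D$. Since $\overline D$ is compact, the convergence is uniform.

If $v$ is another viscosity solution, comparison for the pairs $(u,-v)$ and $(v,-u)$ gives $v=u$.

Finally, let $p=2$. Integrating by parts in (9) and letting $\lambda\to\infty$ gives $\int u\,\Delta_H\zeta\ge0$ for $0\le\zeta\in C_c^\infty(D)$. The same holds for $-u$. So $\Delta_Hu=0$ in the sense of distributions, and $u$ is smooth because $\Delta_H$ is hypoelliptic [H]. ∎

## References

[BP] G. Barles, B. Perthame, *Discontinuous solutions of deterministic optimal stopping time problems*, RAIRO Modél. Math. Anal. Numér. 21 (1987), 557–579.

[BS] G. Barles, P. E. Souganidis, *Convergence of approximation schemes for fully nonlinear second order equations*, Asymptotic Anal. 4 (1991), 271–283.

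[B1] T. Bieske, *Equivalence of weak and viscosity solutions to the p-Laplace equation in the Heisenberg group*, Ann. Acad. Sci. Fenn. Math. 31 (2006), 363–379.

[B2] T. Bieske, *A sub-Riemannian maximum principle and its application to the p-Laplacian in Carnot groups*, Ann. Acad. Sci. Fenn. Math. 37 (2012), 119–134.

[Bo] J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969), 277–304.

[dTMP] F. del Teso, J. J. Manfredi, M. Parviainen, *Convergence of dynamic programming principles for the p-Laplacian*, arXiv:1808.10154.

[dTRR] F. del Teso, J. D. Rossi, J. Ruiz-Cases, *A viscosity framework for dynamic programming principles and applications*, arXiv:2602.09946.

[DMRS] A. Domokos, J. J. Manfredi, D. Ricciotti, B. Stroffolini, *Convergence of natural p-means for the p-Laplacian in the Heisenberg group*, arXiv:2106.13647.

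[H] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967), 147–171.

[JJ] V. Julin, P. Juutinen, *A new proof for the equivalence of weak and viscosity solutions for the p-Laplace equation*, Comm. Partial Differential Equations 37 (2012), 934–946.

[L] M. Lewicka, *Random Tug of War games for the p-Laplacian: $1<p<\infty$*, arXiv:1810.03413.

[LMR] M. Lewicka, J. Manfredi, D. Ricciotti, *Random walks and random Tug of War in the Heisenberg group*, arXiv:1811.04765. Section and theorem numbers refer to the arXiv version.

[PS] Y. Peres, S. Sheffield, *Tug-of-war with noise: a game-theoretic view of the p-Laplacian*, Duke Math. J. 145 (2008), 91–120.

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

[W] C. Wang, *The comparison principle for viscosity solutions of fully nonlinear subelliptic equations in Carnot groups*, arXiv:math/0309078.
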